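\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}{{\rm vc}}
\newcommand{\err}{{\rm err}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ \ }
{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}

\begin{document}
\title{Entropy and the Shattering Dimension at the Optimal Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a class of functions bounded by $1$, whose shattering dimension at scale $t$ is $d$, can be covered by $(2/\eps)^{Cd}$ balls of radius $t+\eps$ in $L_2$. This answers a question of Alon, Hanneke, Moran and Waknine. More generally, for every $1\le p<\infty$ we determine, up to absolute constants, the largest possible $L_p$ entropy of such a class at radii close to $t$.
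\end{abstract}

\section{Introduction}

This article concerns the smallest radius at which the shattering dimension controls the covering numbers of a class of functions. Our main result says, roughly, that one can approach this radius as closely as one wishes and still pay only a single logarithm in the entropy.

\begin{Definition}
Let $F$ be a class of real functions on $\Omega$ and let $t>0$. A finite set $S\subset\Omega$ is {\bf $t$-shattered} by $F$ if there are levels $(s_x)_{x\in S}$ such that, for every choice of signs $(\sigma_x)_{x\in S}$, some $f\in F$ satisfies $\sigma_x(f(x)-s_x)\ge t$ for all $x\in S$. The supremum of the cardinalities of such sets is the {\bf shattering dimension} $\vc(F,t)$.
\end{Definition}

For a probability measure $\mu$ on $\Omega$, let $N(F,r,L_p(\mu))$ be the least number of closed balls of radius $r$ in $L_p(\mu)$ that cover $F$. The centers need not belong to $F$.

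For classes of sets, these numbers were estimated independently of $\Omega$ by Dudley \cite{D} and Haussler \cite{Hau}. For functions bounded by $1$, following the work of \cite{ABCH,BL} and others, Mendelson and Vershynin \cite{MV} solved Talagrand's entropy problem by proving that
\begin{equation}\label{eq:MV}
\log N(F,Ct,L_2(\mu))\le C\,\vc(F,t)\log(2/t),\qquad 0<t<1.
\end{equation}
Rudelson and Vershynin \cite{RV} obtained estimates of this kind for stronger norms. All these results lose a constant factor in the radius. The best radius one can hope for is $t$: if $r<\tau<t$, the cube $\{-\tau,\tau\}^n$ has shattering dimension $0$ at scale $t$, yet it requires exponentially many balls of radius $r$.

The study of the optimal scale goes back to Long \cite{L}. Aiyer, Mansour, Moran, Shao and Waknine \cite{AMMSW} showed that on $n$ points the $L_\infty$ entropy at radius $t+\eps$ is at most $C\,\vc(F,t)\log(2/\eps)\log^2(en)$, and they asked for the optimal estimates in the other $L_p$ metrics. A bound that does not depend on $n$ was then found by Alon, Hanneke, Moran and Waknine \cite{AHMW}: for the uniform measure on a finite set,
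$$
\log N(F,t+\eps,L_2(\mu))\le C\,\vc(F,t)\log^3(e/\eps).
$$
They asked whether $\log^3$ can be replaced by a single logarithm, as in \eqref{eq:MV}, without enlarging the radius \cite[Section 2.2.2]{AHMW}. (The parameter $\gamma$ of these two papers is our $2t$.)

We prove that it can, and we find the correct order of the entropy for every $p$. Put
$$
\Lambda=\Lambda(p,t,\delta)=\log\frac1\delta+p\log\frac1t+p^2 .
$$

\begin{Theorem}\label{thm:main}
Let $1\le p<\infty$, let $0<t,\delta\le1$, and let $d\ge1$ be an integer. If $F$ is a class of measurable functions bounded by $1$ and $\vc(F,t)\le d$, then for every probability measure $\mu$,
$$
\log N\bigl(F,(1+\delta)t,L_p(\mu)\bigr)\le Cd\Lambda,
$$
where $C$ is an absolute constant.
\end{Theorem}

\begin{Corollary}\label{cor:L2}
For every class $F$ of measurable functions bounded by $1$, every probability measure $\mu$, and all $t>0$ and $0<\eps<1$,
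$$
\log N(F,t+\eps,L_2(\mu))\le C\,\vc(F,t)\log(2/\eps).
$$
\end{Corollary}

Theorem \ref{thm:main} is sharp in its four parameters simultaneously.

\begin{Theorem}\label{thm:lower}
For all $1\le p<\infty$, $0<t\le1/8$, $0<\delta\le1/2$ and integers $d\ge1$, there is a class $F$ bounded by $1$, on a finite set with the uniform measure $\mu$, such that $\vc(F,t)\le d$ and
$$
\log N\bigl(F,(1+\delta)t,L_p(\mu)\bigr)\ge cd\Lambda,
$$
where $c>0$ is an absolute constant.
\end{Theorem}

Let us explain the main difficulty. As in \cite{L,AMMSW,AHMW}, we replace $f$ by a partial function, which records whether $f(x)$ is well above a level $s$, well below it, or neither. A class of partial functions of dimension $d$ can be approximated by sign functions, with error $\eps$, at entropy $Cd\log^2(1/\eps)$, and the square cannot be removed \cite{AHMW}. Thus a better approximation theorem of this kind will not give Corollary \ref{cor:L2}.

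However, the error does not have to be small. Where most of the partial functions are undefined, the center of the ball can be placed at average distance strictly less than $t$, and this gain pays for errors made elsewhere. In Section \ref{sec:partial} we show that either the gain is sufficient on a large part of the class, or the partial functions behave like total ones, in which case one logarithm is enough. This dichotomy is the main new ingredient. Section \ref{sec:sep} contains preliminary estimates based on the method of \cite{MV,RV}. The upper bound and two applications are proved in Section \ref{sec:upper}, and the lower bound in Section \ref{sec:lower}.

We end with some notation. The letters $c$ and $C$ stand for positive absolute constants, not necessarily the same at each appearance. We write $\|\cdot\|_p$ for the norm of $L_p(\mu)$. If $\nu$ is a probability measure and $\nu(V)>0$, then $\nu_V$ is $\nu$ conditioned on $V$, and $\E_V$ is the corresponding expectation. We use the Sauer--Shelah Lemma \cite{Sa,Sh} in the following form: for $1\le l\le n$, a subset of $\{-1,1\}^n$ which does not project onto the whole cube on any $l+1$ coordinates has at most $(en/l)^l$ elements.

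\section{Separation and tails}\label{sec:sep}

We will not construct a cover directly. Instead, we put an arbitrary probability measure $\nu$ on the class and look for one ball whose measure is not too small.

\begin{Definition}
A {\bf system} of dimension $d\ge1$ consists of a probability space $(Y,\lambda)$, a finite family $H$ of measurable functions $h:Y\to\{-1,0,1\}$ (repetitions allowed), and a probability measure $\nu$ on $H$, such that no $(d+1)$-tuple is shattered by $H$. Here $(y_1,\dots,y_j)$ is {\bf shattered} by $V\subset H$ if each vector in $\{-1,1\}^j$ equals $(h(y_i))_{i\le j}$ for some $h\in V$.
\end{Definition}

The value $0$ means ``undefined''. A {\bf labeling} is a measurable function $g:Y\to\{-1,1\}$, and we put
$$
E(h,g)=\{y:\ h(y)=-g(y)\},\qquad \err(V,g)=\max_{h\in V}\lambda(E(h,g)).
$$
When a set $V\subset H$ of positive measure has been chosen, we write
$$
a(y)=\nu_V\{h:\ h(y)=1\},\qquad b(y)=\nu_V\{h:\ h(y)=-1\}.
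$$

The first lemma is a variational form of the separating tree argument of \cite{MV}, with a free exponent as in \cite{RV}. It rests on Pajor's count of shattered sets \cite{Paj}, which was applied to partial functions in \cite{AHHM}. The measure of the set of shattered tuples was used in \cite{Han}.

\begin{Lemma}\label{lem:sep}
Let $0<\theta\le1$ and $M\ge2$. In every system of dimension $d$ there is $V\subset H$ such that $\nu(V)\ge M^{-2d/\theta}$ and
$$
\int (a^\theta+b^\theta-1)_+\,d\lambda\le 1/M .
$$
\end{Lemma}

\begin{proof}
Let $S_j(V)\subset Y^j$ be the set of tuples shattered by $V$, and put
$$
\Phi(V)=\sum_{j=0}^d M^j\lambda^j(S_j(V)),
$$
where the term $j=0$ is $1$ if $V$ is nonempty and $0$ otherwise. For nonempty $V$ we have $1\le\Phi(V)\le M^{2d}$. Choose $V$ of positive measure minimizing $\Phi(V)/\nu(V)^\theta$. Comparison with $H$ gives the bound on $\nu(V)$.

Fix $y$ and let $V_\pm=\{h\in V: h(y)=\pm1\}$. Both $S_j(V_+)$ and $S_j(V_-)$ lie in $S_j(V)$, and their intersection consists of the tuples $w$ with $(w,y)\in S_{j+1}(V)$. By minimality,
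\begin{align*}
\bigl(a(y)^\theta+b(y)^\theta\bigr)\Phi(V)&\le\Phi(V_+)+\Phi(V_-)\\
&\le\Phi(V)+\sum_{j=0}^d M^j\lambda^j\{w:(w,y)\in S_{j+1}(V)\}.
\end{align*}
The last sum is nonnegative, and its integral in $y$ is at most $\Phi(V)/M$.
\end{proof}

The next statement also follows from \cite[Theorem 2.4]{AHMW}.

\begin{Corollary}\label{cor:square}
Let $0<\rho\le1/2$. In every system of dimension $d$ there are $V\subset H$ and a labeling $g$ with $\err(V,g)\le\rho$ and $\nu(V)\ge\exp(-Cd\log^2(1/\rho))$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{lem:sep} with $M=8/\rho$ and with $\theta$ defined by $(\rho/4)^\theta=3/4$. On the set $\{\min(a,b)\ge\rho/4\}$ the integrand is at least $1/2$, so this set has measure at most $\rho/4$. Hence $\int\min(a,b)\,d\lambda\le\rho/2$. Let $g=1$ where $a\ge b$, and $g=-1$ elsewhere. Then $\E_V\lambda(E(h,g))\le\rho/2$, and by Markov's inequality the error is at most $\rho$ on at least half of the measure of $V$.
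\end{proof}

For the rest of this section, $F$ is a finite class bounded by $1$ on a finite probability space $(\Omega,\mu)$, $0<t\le1$, $\vc(F,t)\le d$, and $\nu$ is a probability measure on $F$. The {\bf system of $F$} is defined on $Y=\Omega\times[-1,1]$, with $d\lambda=d\mu\,ds/2$, by the functions
$$
h_f(x,s)=\begin{cases}
1& f(x)\ge s+t,\\
-1& f(x)\le s-t,\\
0&\text{otherwise.}
\end{cases}
$$
If $s\le s'$, no $h_f$ equals $-1$ at $(x,s)$ and $1$ at $(x,s')$. Therefore the first coordinates of a shattered tuple are distinct, and they form a $t$-shattered set. So this is a system of dimension $d$. We identify $f$ with $h_f$.

As in \cite{RV}, absence of separation forces the tails to decay very fast.

\begin{Lemma}\label{lem:tails}
Let $0<\theta\le1/2$ and $0<\omega\le1$. There are $V\subset F$ with $\nu(V)\ge(\omega t/6)^{2d/\theta}$ and a function $z\ge0$ with $\int z\,d\mu\le\omega$ which have the following property. Let $x\in\Omega$, let $I=[r',r]$, and assume that
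$$
\nu_V\{f(x)<r'\}\le q,\qquad \nu_V\{f(x)>r\}\le q,\qquad q\le1/2 .
$$
If $j\ge0$ is an integer and $q_j:=q^{\theta^{-j}}\le4^{-p}$, then
$$
\E_V\bigl({\rm dist}(f(x),I)-3jt\bigr)_+^p\le4(3t)^pq_j+2^{p+1}z(x).
$$
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:sep} to the system of $F$ with $M=6/(\omega t)$, and set
$$
z(x)=\frac3t\int_{-1}^1\bigl(a(x,s)^\theta+b(x,s)^\theta-1\bigr)_+\,ds .
$$
Then $\int z\,d\mu\le\omega$. Fix $x$ and let $T(u)=\nu_V\{f(x)>u\}$. Suppose that $T(u)\le1/2$ and $T(u+3t)>0$. Then $[u+t,u+2t]\subset[-1,1]$, and for $s$ in this interval
$$
a(x,s)\ge T(u+3t),\qquad b(x,s)^\theta\ge\sqrt{1-T(u)}\ge1-\tfrac23T(u).
$$
Thus
$$
T(u+3t)^\theta\le\tfrac23T(u)+\tfrac13z(x),
$$
which is also true when $T(u+3t)=0$. In particular, $T(u+3t)\le T(u)^{1/\theta}$ as long as $z(x)\le T(u)\le 1/2$. Since $T$ is nonincreasing, induction gives $T(r+3it)\le\max(q^{\theta^{-i}},z(x))$ for all $i\ge0$. Using $r\ge-1$ and $\theta^{-i}\ge i+1$, we obtain
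\begin{align*}
\E_V(f(x)-r-3jt)_+^p&=\int_0^2ps^{p-1}T(r+3jt+s)\,ds\\
&\le2^pz(x)+\sum_{i\ge0}(3(i+1)t)^pq_j^{\,i+1}.
\end{align*}
As $(i+1)^pq_j^{\,i}\le2^{-i}$, the sum is at most $2(3t)^pq_j$. The lower tail is treated in the same way.
\end{proof}

We deduce a first estimate, in which a constant factor is still lost in the radius.

\begin{Proposition}\label{prop:rough}
There is a function $v$ on $\Omega$ such that
$$
\nu\{f:\ \|f-v\|_p\le22t\}\ge\exp\bigl(-Cd(p\log(1/t)+p^2)\bigr).
$$
\end{Proposition}

\begin{proof}
Suppose that $\theta\le1/2$ and $\theta^{-j}\ge2p$. Apply Lemma \ref{lem:tails} with $\omega=(t/4)^p$, $q=1/2$ and $I=\{u(x)\}$, where $u(x)$ is a median of $f(x)$ under $\nu_V$. We get $\E_V\|(|f-u|-3jt)_+\|_p^p\le4t^p$, and so
\begin{equation}\label{eq:rough}
\nu\bigl\{f:\ \|(|f-u|-3jt)_+\|_p\le8t\bigr\}\ge(t/2)^{Cpd/\theta}.
\end{equation}
We use this twice. First take $\theta=1/2$ and $j=\lceil p\rceil$, and let $G$ be the set in \eqref{eq:rough}. Put $L=3\lceil p\rceil$, and let $\tilde f$ be the truncation of $(f-u)/(Lt)$ to $[-1,1]$. For $f\in G$,
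$$
\|f-u-Lt\tilde f\|_p\le8t .
$$
A set which is $(1/L)$-shattered by the functions $\tilde f$ is $t$-shattered by $F$. We may therefore apply \eqref{eq:rough} to these functions, with the measure $\nu_G$, the scale $1/L$, $\theta=1/(2\sqrt p)$ and $j=2$. This gives $\tilde u$ such that $\|\tilde f-\tilde u\|_p\le14/L$ with $\nu_G$-probability at least $(2L)^{-Cdp^{3/2}}\ge\exp(-C'dp^2)$. Take $v=u+Lt\tilde u$.
\end{proof}

\section{Covering partial functions}\label{sec:partial}

Consider again an arbitrary system of dimension $d$. For a labeling $g$ and a set $V\subset H$ of positive measure, define the {\bf defect set}
$$
D(V,g)=\bigl\{y:\ \nu_V\{h:\ h(y)=g(y)\}<1/4\bigr\}.
$$
In this section we show that the square in Corollary \ref{cor:square} disappears once we tolerate an error proportional to the defect.

\begin{Theorem}\label{thm:partial}
Let $A\ge2$ and $0<\eps\le1/2$. In every system of dimension $d$ there are $V\subset H$ and a labeling $g$ such that
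$$
\nu(V)\ge\exp\bigl(-Cd(\log(1/\eps)+\log^2A)\bigr)
$$
and
$$
\err(V,g)\le\eps+\frac1A\,\lambda(D(V,g)).
$$
\end{Theorem}

If all defects are small, two tools become available. One confines the errors to a small part of $Y$, where they can be reduced further. The other shows that the labelings obtained in this way have a small net, so that the loss of measure incurred in finding them can be recovered.

Put $k=20d$. We say that $V\subset H$ {\bf nearly attains} a vector $\sigma\in\{-1,1\}^l$ at $(y_1,\dots,y_l)$ if some $h\in V$ satisfies $h(y_i)=\sigma_i$ for all but at most $2d$ indices $i$.

\begin{Lemma}\label{lem:near}
At every point of $Y^k$, some sign vector is not nearly attained by $H$.
\end{Lemma}

\begin{proof}
A nearly attained vector is specified by a set of $2d$ indices, by its signs on this set, and by an exactly attained sign vector on the other $18d$ indices. By the Sauer--Shelah Lemma, the number of possibilities is at most
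$$
(10e)^{2d}\cdot4^d\cdot(18e)^d=(7200e^3)^d<2^{20d}.
$$
\end{proof}

Call a pair $(V,g)$ with $\nu(V)>0$ {\bf $\beta$-solid} if $\lambda(D(V',g))\le\beta$ for every $V'\subset V$ with $\nu(V')\ge4^{-k}\nu(V)$.

\begin{Lemma}\label{lem:solid}
Let $(V,g)$ be $\beta$-solid, let $l\le k$, and let $y_1,\dots,y_l$ be independent with law $\lambda$. The probability that $V$ does not nearly attain $(g(y_i))_{i\le l}$ at $(y_i)_{i\le l}$ is at most $(30\beta)^{2d}$.
\end{Lemma}

\begin{proof}
Start with $V_0=V$. If $y_i\in D(V_{i-1},g)$, call $i$ a miss and put $V_i=V_{i-1}$. Otherwise put $V_i=\{h\in V_{i-1}:h(y_i)=g(y_i)\}$. We always have $\nu(V_i)\ge4^{-i}\nu(V)$. Hence each index is a miss with conditional probability at most $\beta$, given the earlier points. Every member of the nonempty set $V_l$ agrees with $g$ except at the misses. The probability of at least $2d$ misses is at most $\binom k{2d}\beta^{2d}\le(30\beta)^{2d}$.
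\end{proof}

Our first consequence is that solid labelings have the packing numbers of a class of total functions of dimension $Cd$. The proof uses Dudley's random extraction \cite{D}.

\begin{Lemma}\label{lem:packing}
Let $0<\alpha\le c$, where $c$ is a sufficiently small absolute constant. If the pairs $(V_i,g_i)$, $i\le N$, are $\alpha^{40}$-solid and $\lambda\{g_i\ne g_j\}\ge\alpha$ for $i\ne j$, then $N\le\alpha^{-2k}$.
\end{Lemma}

\begin{proof}
If not, we may assume that $\alpha^{-2k}<N\le2\alpha^{-2k}$. Take $n=\lceil k\alpha^{-3/2}\rceil$ independent points with law $\lambda$, and note that
\begin{equation}\label{eq:count}
\binom nk\le(en/k)^k\le(3\alpha^{-3/2})^k<N .
\end{equation}
The probability that two of the labelings coincide on the sample is at most
$$
N^2e^{-\alpha n}\le4\bigl(\alpha^{-4}e^{-1/\sqrt\alpha}\bigr)^k<1/2 .
$$
By Lemma \ref{lem:solid}, the probability that the values of some $g_i$ at some $k$ sample points are not nearly attained by $H$ is at most
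$$
N\binom nk(30\alpha^{40})^{2d}\le2\,(3^{10}\cdot30\,\alpha^5)^{2d}<1/2 .
$$
Fix a sample for which neither event occurs. By \eqref{eq:count} and the Sauer--Shelah Lemma, there are $k$ sample points at which the $g_i$ produce all sign vectors. All these vectors are nearly attained by $H$, contrary to Lemma \ref{lem:near}.
\end{proof}

The second consequence confines the errors. The last step of its proof is an elementary argument in the spirit of the container method \cite{BMS,ST}.

\begin{Lemma}\label{lem:container}
Let $\beta>0$, $0<\zeta\le1$, and let $g$ be a labeling such that $(V,g)$ is $\beta$-solid whenever $\nu(V)\ge(\zeta/2)^k$. Then there are $W\subset Y$ and $G\subset H$ such that
$$
\lambda(W)\le3\beta^{1/10},\qquad\nu(G)\ge(\zeta/2)^k,
$$
and $\lambda(E(h,g)\setminus W)\le\zeta$ for all $h\in G$.
\end{Lemma}

\begin{proof}
Let $H(y_1,\dots,y_j)$ be the set of those $h$ for which $y_1,\dots,y_j\in E(h,g)$, and let
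$$
Q=\{y\in Y^k:\ \nu(H(y))\ge(\zeta/2)^k\}.
$$
For $y\in Q$, take a sign vector $\sigma$ which is not nearly attained at $y$, and put $I=\{i:\sigma_i=-g(y_i)\}$. The set $H((y_i)_{i\in I})$ has measure at least $(\zeta/2)^k$, and it does not nearly attain $(g(y_i))_{i\notin I}$ at $(y_i)_{i\notin I}$. For each fixed $I$, the probability of this event is at most $(30\beta)^{2d}$, as one sees by conditioning on $(y_i)_{i\in I}$ and applying Lemma \ref{lem:solid}. Hence, with $w=3\beta^{1/10}$,
$$
\lambda^k(Q)\le2^k(30\beta)^{k/10}<w^k .
$$

Let $q(y_1,\dots,y_j)$ be the $\lambda^{k-j}$-measure of the section of $Q$ with these first $j$ coordinates. Consider the tuples satisfying
$$
q(y_1,\dots,y_j)<w^{k-j},\qquad\nu(H(y_1,\dots,y_j))\ge(\zeta/2)^j .
$$
The empty tuple is one of them. There are none of length $k$, since such a tuple would lie both outside $Q$ and inside $Q$. Choose one of maximal length $j<k$, and set
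$$
U=H(y_1,\dots,y_j),\qquad W=\{y:\ q(y_1,\dots,y_j,y)\ge w^{k-j-1}\}.
$$
By Markov's inequality, $\lambda(W)\le w$. If $y\notin W$, maximality gives
$$
\nu(H(y_1,\dots,y_j,y))<(\zeta/2)^{j+1}\le(\zeta/2)\,\nu(U).
$$
Integrating in $y$, we get $\E_U\lambda(E(h,g)\setminus W)\le\zeta/2$. The set $G$ of those $h\in U$ with $\lambda(E(h,g)\setminus W)\le\zeta$ therefore has measure at least $\nu(U)/2\ge(\zeta/2)^k$.
\end{proof}

Fix $A\ge2$. Call a system {\bf $(m,\xi)$-rigid} if
$$
\lambda(D(V,g))\le A\bigl(\err(V,g)+\xi\bigr)
$$
for all labelings $g$ and all $V$ with $\nu(V)\ge m$. The property becomes weaker as $m$ or $\xi$ increases. We will use two observations about an $(m,\xi)$-rigid system.

\begin{enumerate}
\item[(a)] If $\nu(V)\ge4^km$, $\err(V,g)\le\eta$ and $\xi\le\eta$, then $(V,g)$ is $2A\eta$-solid.
\item[(b)] Let $G\subset H$ and $W\subset Y$ have positive measure, and suppose that some labeling $g_0$ satisfies $\lambda(E(h,g_0)\setminus W)\le\zeta$ for all $h\in G$. Then the restricted system $(W,\lambda_W,G,\nu_G)$, which also has dimension $d$, is
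$$
\Bigl(\frac m{\nu(G)},\ \frac{\xi+\zeta}{\lambda(W)}\Bigr)\text{-rigid}.
$$
\end{enumerate}

The first holds because $\err(V,g)$ can only decrease when $V$ does. For the second, extend a labeling of $W$ by $g_0$, apply the rigidity of the original system, and divide by $\lambda(W)$.

\begin{Proposition}\label{prop:induction}
For suitable absolute constants $c_0$ and $C_0$, put
$$
\rho_0=c_0A^{-2},\qquad\rho_{j+1}=\rho_j^2,\qquad m_j=\rho_j^{C_0d}\exp(-C_0d\log^2A).
$$
Then in every $(m_j,\rho_j^{100})$-rigid system of dimension $d$ there is a pair $(V,g)$ with
$$
\err(V,g)\le\rho_j,\qquad\nu(V)\ge\rho_j^{3k}.
$$
\end{Proposition}

\begin{proof}
We first choose $c_0$ small and then $C_0$ large; the requirements on them will not depend on $j$. Note that $2A\le\rho_j^{-1/2}$ for all $j$. We argue by induction on $j$, for all systems at once. Write $\alpha=\rho_j$.

\medskip
\noindent{\it Step 1: reducing the error.} We claim that every $G\subset H$ with $\nu(G)\ge1/2$ contains a set $V$ such that, for some labeling $g$,
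\begin{equation}\label{eq:fine}
\err(V,g)\le\alpha^{41},\qquad\nu(V)\ge4^km_j .
\end{equation}
For $j=0$ this is Corollary \ref{cor:square} applied to $G$, provided that $C_0$ is large enough in terms of $c_0$.

Let $j\ge1$, and put
$$
\rho=\rho_{j-1},\qquad\zeta=\rho^{200}=\alpha^{100},\qquad\kappa=\rho^{3k}(\zeta/2)^k .
$$
Since $\kappa\ge\rho^{204k}$, a large $C_0$ ensures that
\begin{equation}\label{eq:budget}
m_j=\rho^{C_0d}\,m_{j-1}\le\tfrac12\,4^{-k}\kappa^{2490}\,m_{j-1}.
\end{equation}
We construct $G_i\subset G$, $W_i\subset Y$ and labelings $g_i$ such that
$$
\nu(G_i)\ge\kappa^i/2,\qquad\lambda(W_i)\le\rho^{i/30},\qquad
\max_{h\in G_i}\lambda(E(h,g_i)\setminus W_i)\le i\zeta .
$$
We begin with $G_0=G$, $W_0=Y$ and any $g_0$, and we stop as soon as $\lambda(W_i)\le\rho^{83}$. This happens for some $i\le2490$.

Suppose that we have not stopped at step $i$, so that $i<2490$. We have $(i+1)\zeta/\lambda(W_i)\le2490\rho^{117}\le\rho^{100}$. By (b) and \eqref{eq:budget}, the system restricted to $G_i$ and $W_i$ is therefore $(4^{-k}\kappa m_{j-1},\rho^{100})$-rigid. The induction hypothesis gives $V\subset G_i$ and a labeling $g$ of $W_i$ such that
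$$
\nu(V)\ge\rho^{3k}\nu(G_i),\qquad\max_{h\in V}\lambda_{W_i}(E(h,g))\le\rho .
$$
The system restricted further to $V$ and $W_i$ is $(4^{-k}(\zeta/2)^k,\rho^{100})$-rigid. By (a), it satisfies the hypothesis of Lemma \ref{lem:container} with $\beta=2A\rho\le\rho^{1/2}$. That lemma provides $W_{i+1}\subset W_i$ and $G_{i+1}\subset V$ with
$$
\lambda(W_{i+1})\le3\rho^{1/20}\lambda(W_i)\le\rho^{1/30}\lambda(W_i),\qquad\nu(G_{i+1})\ge\kappa\,\nu(G_i),
$$
such that for each $h\in G_{i+1}$ the errors of $g$ in $W_i\setminus W_{i+1}$ have measure at most $\zeta$. Let $g_{i+1}$ equal $g$ on $W_i$ and $g_i$ elsewhere. This completes the construction.

When we stop, $\err(G_i,g_i)\le\rho^{83}+2490\rho^{200}\le\rho^{82}=\alpha^{41}$, and $\nu(G_i)\ge4^km_j$ by \eqref{eq:budget}. This proves the claim.

\medskip
\noindent{\it Step 2: recovering the measure.} For each set $V\subset H$ which satisfies \eqref{eq:fine} with some labeling, fix one such labeling. By Step 1, the union $U$ of these sets has measure greater than $1/2$. By (a), each of the chosen pairs is $\beta$-solid with
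$$
\beta=2A\alpha^{41}\le\alpha^{40.5}\le(\alpha/2)^{40}.
$$
Take a maximal subfamily of the chosen labelings in which any two differ on a set of measure at least $\alpha/2$. By Lemma \ref{lem:packing}, it has at most $(2/\alpha)^{2k}$ members. For each $h\in U$, some member $g$ satisfies $\lambda(E(h,g))\le\alpha^{41}+\alpha/2\le\alpha$. Hence one labeling serves a set of measure at least $\frac12(\alpha/2)^{2k}\ge\alpha^{3k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Let $j$ be the least index with $\rho_j\le\eps$. Then $\rho_j\ge\min(\rho_0,\eps^2)$, so both $m_j$ and $\rho_j^{3k}$ are at least as large as the required measure. If the system is $(m_j,0)$-rigid, use Proposition \ref{prop:induction}. If it is not, there is a pair with $\nu(V)\ge m_j$ and $\err(V,g)<\lambda(D(V,g))/A$.
\end{proof}

\section{Entropy at the optimal scale}\label{sec:upper}

We now convert the defect into a gain in the radius. It is convenient to work first with a Lipschitz substitute for $|s|^p$. Put
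$$
B=100^p,\qquad\phi(s)=\min(|s|,2)^p+B(|s|-2)_+ .
$$
This function is even and $B$-Lipschitz, and
\begin{equation}\label{eq:phi}
\phi(s)\ge|s|^p\,{\bf 1}_{\{|s|\le3\}}+B\,{\bf 1}_{\{|s|>3\}} .
\end{equation}

\begin{Lemma}\label{lem:line}
Let $X$ be a bounded random variable. Put $a(s)=\P\{X\ge s+1\}$ and $b(s)=\P\{X\le s-1\}$, and let $J=\{s:\max(a(s),b(s))<1/4\}$. Then for some $u\in\R$,
$$
\E\,\phi(X-u)\le1+B\int_\R\min(a,b)\,ds-\frac{|J|}{20}.
$$
\end{Lemma}

\begin{proof}
The function $a-b$ is nonincreasing and goes from $1$ to $-1$. After a translation of $X$, we may assume that $a\ge b$ on $(-\infty,0)$ and $a\le b$ on $(0,\infty)$. If $Z$ is the truncation of $X$ to $[-1,1]$, then
$$
\int_\R\min(a,b)\,ds=\E(|X|-1)_+=\E|X-Z| .
$$
As $\phi$ is $B$-Lipschitz, it suffices to find $|u|\le1$ with $\E|Z-u|^p\le1-r/10$, where $r=|J|/2$.

If $r=0$, take $u=0$. In general $r\le1$, because $a(s)+b(s')\ge1$ whenever $s'\ge s+2$. Replacing $X$ by $-X$ if necessary, assume that $|J\cap(0,\infty)|\ge r>0$. Then $b(s)<1/4$ for all $s<r$, and so $\P\{Z<r-1\}\le1/4$. Take $u=r/(2p)$. We always have $|Z-u|\le1+u$, and $|Z-u|\le1-u$ when $Z\ge r-1$. Thus
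$$
\E|Z-u|^p\le\tfrac14e^{r/2}+\tfrac34e^{-r/2}\le1-r/10 .
$$
The last inequality holds at $r=0$ and $r=1$, and hence on $[0,1]$ by convexity.
\end{proof}

\begin{Proposition}\label{prop:ball}
In the setting of Theorem \ref{thm:main}, let $F$ and $\Omega$ be finite. For every probability measure $\nu$ on $F$ there is a function $v$ bounded by $1$ such that
$$
\nu\{f:\ \|f-v\|_p^p\le(1+4\delta)t^p\}\ge e^{-Cd\Lambda}.
$$
\end{Proposition}

\begin{proof}
Apply Theorem \ref{thm:partial} to the system of $F$, with $A=40B$ and $\eps=\delta t/(4B)$. Since $\log^2A\le Cp^2$, the resulting pair $(V,g)$ has $\nu(V)\ge e^{-Cd\Lambda}$. Write $\eta=\err(V,g)$. The function $y\mapsto\nu_V\{h(y)=-g(y)\}$ has integral at most $\eta$. It dominates $\min(a,b)$, and it is at least $1/4$ at every point of $D(V,g)$ where $\max(a,b)\ge1/4$. Therefore
$$
\int\min(a,b)\,d\lambda\le\eta,\qquad\lambda\{\max(a,b)<1/4\}\ge\lambda(D(V,g))-4\eta .
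$$
For each $x$, apply Lemma \ref{lem:line} to $X=f(x)/t$, where $f$ has law $\nu_V$. Levels outside $[-1/t,1/t]$ contribute nothing to the integral in that lemma. Integrating in $x$, we obtain a function $u$ on $\Omega$ with
\begin{align*}
\E_V\int\phi\Bigl(\frac{f-u}t\Bigr)d\mu
&\le1+\frac2t\Bigl(\bigl(B+\tfrac15\bigr)\eta-\frac{\lambda(D(V,g))}{20}\Bigr)\\
&\le1+\frac{4B}t\Bigl(\eta-\frac{\lambda(D(V,g))}A\Bigr)\le1+\delta .
\end{align*}
By Markov's inequality, the set $G$ of those $f\in V$ with $\int\phi((f-u)/t)\,d\mu\le1+2\delta$ satisfies $\nu_V(G)\ge\delta/3$.

It remains to pass from $\phi$ to the $p$-th power. Apply Lemma \ref{lem:tails} to $G$ and $\nu_G$, with $\theta=1/2$ and $\omega=\delta(t/4)^p$. We get a set $U\subset G$ with $\nu_G(U)\ge e^{-Cd\Lambda}$ and a function $z$. Put
$$
q(x)=\nu_U\{|f(x)-u(x)|>3t\},\qquad W=\{x:\ q(x)>4^{-p}\}.
$$
For $x\notin W$, use that lemma with $I=[u(x)-3t,u(x)+3t]$ and $j=0$:
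\begin{align*}
\E_U|f(x)-u(x)|^p\,{\bf 1}_{\{|f(x)-u(x)|>3t\}}
&\le2^{p-1}\bigl(5(3t)^pq(x)+2^{p+1}z(x)\bigr)\\
&\le Bt^pq(x)+4^pz(x).
\end{align*}
For $x\in W$ we have $(22t)^p\le Bt^pq(x)$. Together with \eqref{eq:phi}, these inequalities show that the quantity
$$
R(f)=\int_{\Omega\setminus W}|f-u|^p\,d\mu+(22t)^p\mu(W)
$$
satisfies
$$
\E_UR(f)\le t^p\,\E_U\int\phi\Bigl(\frac{f-u}t\Bigr)d\mu+4^p\omega\le(1+3\delta)t^p .
$$
Hence $U'=\{f\in U:R(f)\le(1+4\delta)t^p\}$ has $\nu_U(U')\ge\delta/5$.

Define $v=u$ outside $W$. If $\mu(W)>0$, define $v$ on $W$ by Proposition \ref{prop:rough}, applied to $\nu_{U'}$ and $\mu_W$; otherwise its values on $W$ are irrelevant. Then $\|f-v\|_p^p\le R(f)$ with $\nu_{U'}$-probability at least $e^{-Cd\Lambda}$. Truncating $v$ to $[-1,1]$ can only decrease the distances.
\end{proof}

By duality, Proposition \ref{prop:ball} provides a fractional cover. The idea of rounding such a cover with a slight loss of accuracy is taken from \cite{AHMW}.

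\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $F$ and $\Omega$ be finite. Put $R=(1+4\delta)t^p$, and let $\beta=e^{-Cd\Lambda}$ be the bound in Proposition \ref{prop:ball}. Balls cut out only finitely many subsets of $F$. By the minimax theorem, there is therefore a finitely valued random function $v$, bounded by $1$, such that
$$
\P\{\|f-v\|_p^p\le R\}\ge\beta\qquad\text{for every }f\in F.
$$
Let $v_1,\dots,v_N$ be independent copies of $v$, and let $\sigma_1,\dots,\sigma_N$ be independent random signs. Let $\psi$ equal $1$ on $(-\infty,R]$, equal $0$ on $[R+\delta t^p,\infty)$, and be linear in between. Symmetrization and the contraction principle \cite{LT} give
\begin{multline*}
\E\max_{f\in F}\Bigl(\E\psi(\|f-v\|_p^p)-\frac1N\sum_{i=1}^N\psi(\|f-v_i\|_p^p)\Bigr)\\
\le\frac2{N\delta t^p}\,\E\max_{f\in F}\sum_{i=1}^N\sigma_i\|f-v_i\|_p^p .
\end{multline*}
To estimate the last expectation, write
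$$
|f(x)-v_i(x)|^p=|f(x)+1|^p+\int_{-1}^1{\bf 1}_{\{s\le v_i(x)\}}\,\frac{\partial}{\partial s}|f(x)-s|^p\,ds .
$$
It follows that, for every $f$,
$$
\sum_i\sigma_i\|f-v_i\|_p^p\le2^p\Bigl|\sum_i\sigma_i\Bigr|
+p2^{p-1}\int_\Omega\int_{-1}^1\Bigl|\sum_i\sigma_i{\bf 1}_{\{s\le v_i(x)\}}\Bigr|\,ds\,d\mu .
$$
The right side has expectation at most $(1+p)2^p\sqrt N\le4^p\sqrt N$. Take
$$
N=\Bigl\lceil\Bigl(\frac{4^{p+1}}{\beta\delta t^p}\Bigr)^2\Bigr\rceil\le e^{C'd\Lambda}.
$$
Then for some realization, $\frac1N\sum_i\psi(\|f-v_i\|_p^p)\ge\beta/2$ for all $f\in F$. The balls of radius $(1+5\delta)t$ around the $v_i$ thus cover $F$.

If $F$ is finite and $\Omega$ is arbitrary, partition $\Omega$ into finitely many measurable sets on which each $f\in F$ oscillates by at most $\delta t$. Choose a point in each set and give it the measure of that set. The previous case yields a cover of radius $r=(1+6\delta)t$ with $N$ centers bounded by $1$.

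Finally, let $F$ be arbitrary. The set $\mathcal B$ of functions bounded by $1$ is weakly compact in $L_2(\mu)$. For each $f$, the set $\{v\in\mathcal B:\|f-v\|_p\le r\}$ is convex and closed, hence weakly closed. So the $N$-tuples in $\mathcal B^N$ which have a member within distance $r$ of $f$ form a weakly closed set. We have shown that these sets have the finite intersection property, and a common point of all of them is a cover of $F$. It remains to replace $\delta$ by $\delta/6$, which changes $\Lambda\ge1$ by at most a constant factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
Put $t'=t+\eps/2$. If $t'\ge1$, one ball suffices. The same is true if $\vc(F,t)=0$: use the center $(\max f+\min f)/2$ for finite subclasses, and then compactness as above. Otherwise, apply Theorem \ref{thm:main} with $p=2$, the scale $t'$ and $\delta=\eps/2$. We have $\vc(F,t')\le\vc(F,t)$, $(1+\delta)t'\le t+\eps$ and $\Lambda\le C\log(2/\eps)$.
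\end{proof}

We give two applications. The first produces a cube in a coordinate projection, with almost no loss in its size. For $t$ close to $1$, the projection is almost isometric to the cube.

\begin{Corollary}
Let $K\subset[-1,1]^n$ be a symmetric convex body, let $0<t,\eps<1$, and let $N$ be the least number of Euclidean balls of radius $(t+\eps)\sqrt n$ that cover $K$. There is $S\subset\{1,\dots,n\}$ with $|S|\ge c\log N/\log(2/\eps)$ such that the coordinate projection of $K$ onto $\R^S$ contains $[-t,t]^S$.
\end{Corollary}

\begin{proof}
By Corollary \ref{cor:L2}, $K$ has a $t$-shattered set $S$ of this size. If $f_\sigma\in K$ corresponds to the signs $\sigma$, then $f=(f_\sigma-f_{-\sigma})/2$ lies in $K$ and $\sigma_if(i)\ge t$ on $S$. The support function of the projection therefore dominates that of $[-t,t]^S$.
\end{proof}

The second is a fast rate for regression, with the constant $1$ in front of $t^2$.

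\begin{Corollary}
Let $F\subset[-1,1]^n$, let $\mu$ be uniform, and suppose that $\vc(F,t)\le d$, where $0<t\le1$ and $1\le d\le n$. There is an estimator $\hat f$ which, given $f\in F$ corrupted by a standard gaussian vector in $\R^n$, satisfies
$$
\E\|\hat f-f\|_2^2\le t^2+C\,\frac dn\log\frac{en}d .
$$
\end{Corollary}

\begin{proof}
For any fixed $v_1,\dots,v_N$, the exponentially weighted aggregate satisfies $\E\|\hat f-f\|_2^2\le\min_i\|v_i-f\|_2^2+4(\log N)/n$ (see \cite{DT}). Apply this to the cover of Corollary \ref{cor:L2} with $\eps=d/(2n)$.
\end{proof}

\section{Sharpness of the estimate}\label{sec:lower}

The term $p^2$ comes from the following result of \cite[Theorem 2.4]{AHMW}, which builds on \cite{AHHM} and on a construction of Pabbaraju \cite{Pab}.

\begin{Theorem}\label{thm:AHMW}{\rm\cite{AHMW}}
There are absolute constants $c,\eps_0>0$ such that for all $d\ge1$ and $0<\eps\le\eps_0$ one can find $n$ and $H\subset\{-1,0,1\}^n$, shattering no $(d+1)$-tuple, with the following property. If a family of labelings contains, for each $h\in H$, some $g$ with $|E(h,g)|\le\eps n$, then it has at least $\exp(cd\log^2(1/\eps))$ members.
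\end{Theorem}

For the other two terms we take a simple class of dimension $d$ and add noise of size just below $t$. The noise creates no new shattered sets, but it uses up almost all of the radius.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $r=(1+\delta)t$. All measures below are uniform, and all centers may be assumed to be bounded by $1$. It suffices to find one class with entropy at least $cdp^2$, and another with entropy at least
\begin{equation}\label{eq:lower}
\frac d2\Bigl(\log\frac1\delta+p\log\frac1t-p\log800\Bigr).
\end{equation}
Indeed, the larger of these two numbers is at least $c'd\Lambda$.

If $\eps=(6/7)^p\le\eps_0$, take $H$ from Theorem \ref{thm:AHMW} and let $F=\frac{7t}4H$. Only the two extreme values differ by $2t$ or more, so $\vc(F,t)\le d$. Suppose that $\|\frac{7t}4h-v\|_p\le r\le3t/2$, and let $g$ be the sign of $v$ (chosen arbitrarily where $v=0$). Then $E(h,g)$ has measure at most $(6/7)^p$. Hence the entropy of $F$ is at least $cdp^2$. For the remaining, bounded, values of $p$, take $F=\{-1,1\}^d$. Here $\|f-v\|_1=1-\frac1d\sum_if(i)v(i)$, and by Hoeffding's inequality a ball of radius $1/2$ contains at most a fraction $e^{-d/8}$ of $F$. This again gives entropy at least $cdp^2$.

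To obtain \eqref{eq:lower}, put
$$
m=\Bigl\lfloor\frac1{\delta(100t)^p}\Bigr\rfloor,\qquad\tau=(1-\delta)t .
$$
We may assume that $m\ge1$, since otherwise \eqref{eq:lower} is negative. Write $[n]=\{1,\dots,n\}$, and let $\Omega=[d]\times[m]\times[n]$ with $n$ large. Let $F$ consist of the functions
$$
f_{\pi,\sigma}(i,l,j)=\tfrac12{\bf 1}_{\{\pi(i)=l\}}+\tau\sigma_{ilj},
\qquad\pi:[d]\to[m],\quad\sigma\in\{-1,1\}^\Omega .
$$
If $f_{\pi,\sigma}-f_{\pi',\sigma'}\ge2t$ at $(i,l,j)$, then $\pi(i)=l\ne\pi'(i)$. Thus, at a point $(i,l,j)$ of a $t$-shattered set, the sign $1$ forces $\pi(i)=l$ and the sign $-1$ forces $\pi(i)\ne l$. Such a set cannot contain two points with the same $i$, and so $\vc(F,t)\le d$.

Suppose that $N\le m^d$ balls of radius $r$ cover $F$. For each $\pi$ there is a center $v_\pi$ such that $\|f_{\pi,\sigma}-v_\pi\|_p^p\le r^p$ with probability at least $m^{-d}$ over a uniformly random $\sigma$. This random variable is an average of $dmn$ independent terms bounded by $2^p$. If $n$ is large enough in terms of the other parameters, Chebyshev's inequality gives
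$$
\E_\sigma\|f_{\pi,\sigma}-v_\pi\|_p^p\le\bigl((1+2\delta)t\bigr)^p .
$$
On the other hand, for a random sign $\sigma_0$ and any real $s$,
$$
\E|s+\tau\sigma_0|^p\ge(\E|s+\tau\sigma_0|)^p=\max(|s|,\tau)^p .
$$
Assume that $v_\pi=v_{\pi'}$ and that $\pi$ and $\pi'$ differ in at least $d/2$ places. The noiseless parts of $f_{\pi,\sigma}$ and $f_{\pi',\sigma}$ then differ by $1/2$ on a set of measure at least $1/m$. At each point of this set, one of them is at distance at least $1/4$ from the common center. Adding the two expectations, we get
$$
2\bigl((1+2\delta)t\bigr)^p\ge2\tau^p+\frac{4^{-p}-\tau^p}m\ge2\tau^p+\frac{4^{-p}}{2m}.
$$
Since $(1+2\delta)^p-(1-\delta)^p\le3\delta p2^{p-1}$, this implies
$$
1/m\le6p\,8^p\delta t^p<\delta(100t)^p,
$$
contrary to the choice of $m$. So maps which share a center differ in fewer than $d/2$ places, and each center is assigned to at most $2^dm^{d/2}$ maps. Therefore $N\ge(m/4)^{d/2}$, which gives \eqref{eq:lower}.
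\end{proof}

\end{document}
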